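\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bbm,tcolorbox,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\IND}{\mathbbm{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Direction-dependent mean estimation with Gaussian constants under finite covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how well the mean of a heavy-tailed random vector can be estimated in all directions at once. Lugosi and Mendelson obtained an error that adapts to the variance $\sigma^2(u)$ of each marginal, under a norm-equivalence assumption and with constants that depend on it. We construct an estimator that needs only a finite covariance matrix. For any $\eps>0$, a constant $K=K(\eps)$, and $K\le t\le N/K$, it satisfies, with probability $1-e^{-t}$ and for every unit vector $u$,
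\[
\inr{\wh\mu_N-\mu,u}\le \frac{1+\eps}{\sqrt N}\Bigg(\sigma(u)\sqrt{2t}+\Big(\sum_{i>t/K}\lambda_i\Big)^{1/2}\Bigg)+K\omega\sqrt{\frac tN}~.
\]
Here the $\lambda_i$ are the eigenvalues of the covariance matrix, and $\omega\le\sqrt{\lambda_1}$ measures the variance carried by rare events. Under norm equivalence, $\omega=0$ once $t/N$ is below a constant. The first two terms have the Gaussian constants, and the third cannot be removed in general. We also attain the bound of Lugosi and Mendelson in polynomial time for $t\le c\sqrt N$.
\end{abstract}

\section{Introduction}

A central question of robust statistics is whether heavy-tailed data allow the mean to be estimated as accurately as Gaussian data do. This article concerns a fine version of the question, in which the error is measured separately in each direction.

Let $X_1,\ldots,X_N$ be independent copies of a random vector $X\in\R^d$ with mean $\mu$ and covariance matrix $\Sigma$, whose eigenvalues are $\lambda_1\ge\cdots\ge\lambda_d\ge0$. Given a confidence parameter $\delta$, write
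\[
t=\log(1/\delta)~,\qquad \sigma^2(u)=\inr{\Sigma u,u}~,\qquad T(x)=\sum_{i>x}\lambda_i~.
\]
For $d=1$ and $1\ll t\ll N$, the Gaussian error $(1+o(1))\sigma\sqrt{2t/N}$ is attainable under finite variance alone, see Catoni \cite{Cat12} and Lee and Valiant \cite{LV21}. In any dimension, Lugosi and Mendelson \cite{LM19} found an estimator for which, with probability at least $1-\delta$,
\begin{equation}\label{eq:euclid}
\|\wh\mu_N-\mu\|\le C\left(\sqrt{\frac{\lambda_1t}N}+\sqrt{\frac{\Tr\Sigma}N}\right)~.
\end{equation}
The two summands are called the weak and the strong term. The same authors later showed \cite{LM24} that the weak term can adapt to the direction. They assume that, for some $q>2$ and $\kappa$,
\begin{equation}\label{eq:equiv}
\left(\E|\inr{X-\mu,u}|^q\right)^{1/q}\le\kappa\,\sigma(u)\qquad\text{for all }u\in\R^d~.
\end{equation}
For $t\le c'N$, their estimator satisfies, with probability at least $1-\delta$,
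\begin{equation}\label{eq:LM}
\forall u\in S^{d-1}:\quad\inr{\wh\mu_N-\mu,u}\le C\left(\sigma(u)\sqrt{\frac tN}+\sqrt{\frac{T(ct)}N}\right)~.
\end{equation}
Both the estimator and the constants $c,c',C$ depend on $\kappa$ and $q$.

Subsequent work has followed two lines. The first concerns errors that adapt to an unknown covariance. Abdalla and Mendelson \cite{AM26} treat direction-dependent covariance estimation. Depersin and Lecu\'e \cite{DL21} estimate the mean in the Mahalanobis norm under additional assumptions. Chen and Cherapanamjeri \cite{CC23} show that, without such assumptions, the Mahalanobis error can be of order $\sqrt{dt/(N\log d)}$. In particular, \eqref{eq:equiv} cannot simply be dropped.

The second line seeks sharp constants in \eqref{eq:euclid}. Given bounds on the second moments, Catoni and Giulini \cite{CG17} estimate all marginals with the Gaussian constants, but a constant factor is lost when these estimates are combined into one vector; see Gupta, Hopkins and Price \cite{GHP24}. Lee and Valiant \cite{LV22} obtain the constant $1$ in the strong term when $\Tr\Sigma/\lambda_1\gg t^2$. Rubtsov \cite{Rub26} obtains the constant $\sqrt2$ in the weak term when $d\ll t\ll N$, and reports concurrent work of Lee, Mathashery, Valiant and Wang for $d^2\log t\ll t$. These sharp bounds do not adapt to the direction.

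Our main result is a direction-dependent bound that has both Gaussian constants and holds for every distribution with a finite covariance matrix. To state it, define, for $p,a>0$,
\begin{align*}
\sigma_p^2(u)&=\sup\left\{\E\big[h(X)\inr{X-\mu,u}^2\big]:\ 0\le h\le1,\ \E h(X)\le p\right\}~,\\
\omega(p,a)&=\sup_{u\in S^{d-1}}\big(\sigma_p(u)-a\sigma(u)\big)_+~.
\end{align*}
Thus $\sigma_p^2(u)$ is the largest part of the variance in direction $u$ that an event of probability $p$ can carry. Since $\sigma_p\le\sigma$, we always have $\omega(p,a)\le\sqrt{\lambda_1}$.

\begin{tcolorbox}
\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there is a constant $K=K(\eps)$ with the following property. If $K\le t\le N/K$, there is an estimator $\wh\mu_N$, whose only parameters are $\eps$ and $t$, such that for every $X$ with a finite covariance matrix, with probability at least $1-e^{-t}$, for all $u\in S^{d-1}$,
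\begin{equation}\label{eq:main}
\inr{\wh\mu_N-\mu,u}\le(1+\eps)\left(\sigma(u)\sqrt{\frac{2t}N}+\sqrt{\frac{T(t/K)}N}\right)+K\omega\sqrt{\frac tN}~,
\end{equation}
where $\omega=\omega(Kt/N,1/K)$.
\end{theorem}
\end{tcolorbox}

Under \eqref{eq:equiv}, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\sigma_p(u)\le\kappa p^{1/2-1/q}\sigma(u)~,
\end{equation}
and the following is immediate.

\begin{corollary}\label{cor:main}
If \eqref{eq:equiv} holds and $K\le t\le K^{-1}(K\kappa)^{-2q/(q-2)}N$, then \eqref{eq:main} holds with $\omega=0$.
\end{corollary}

This contains the main theorem of \cite{LM24}. (For $t<K$ the empirical mean satisfies \eqref{eq:LM} with $c=1/K$, by Chebyshev's inequality.) The error bound and the estimator no longer depend on $\kappa$ or $q$. Moreover, no moment beyond the second is needed for $\omega$ to vanish. It suffices that the variables $\inr{X-\mu,u}^2/\sigma^2(u)$ be uniformly integrable, and that $t/N$ be below a threshold determined by $\eps$ and their modulus of integrability.

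The constants $\sqrt2$ and $1$ are optimal. Indeed, for Gaussian data with known covariance, the empirical mean maximizes the worst-case probability that the error lies in a given symmetric convex set; this is a classical consequence of Anderson's lemma. Now take $d=1$ and $t\to\infty$ for the first constant, and $\Sigma=I$ and $d\to\infty$ for the second.

With no assumption beyond finite covariance, Theorem \ref{thm:main} gives
\[
\|\wh\mu_N-\mu\|\le(1+\eps)\sqrt{\frac{\Tr\Sigma}N}+(K+3)\sqrt{\frac{\lambda_1t}N}~.
\]
This sharpens \eqref{eq:euclid} and extends the statistical conclusion of \cite{LV22} from $\Tr\Sigma/\lambda_1\gg t^2$ to $\Tr\Sigma/\lambda_1\gg t$. It does not recover the constant of \cite{Rub26} when $\omega$ is comparable to $\sqrt{\lambda_1}$.

The third term of \eqref{eq:main} cannot be removed, or given a coefficient that tends to zero as $t$ and $N/t$ grow. This remains so even if the other two terms are greatly enlarged, as the following adaptation of the lower bound of \cite{CC23} shows.

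\begin{proposition}\label{prop:lower}
For every $B\ge1$ there are $d\ge1$ and $c>0$ such that the following holds whenever $1/c\le t\le cN$. For every estimator there is a distribution on $\R^d$, with finite support, under which, with probability greater than $e^{-t}$, some $u\in S^{d-1}$ satisfies
\[
\inr{\wh\mu_N-\mu,u}>B\left(\sigma(u)\sqrt{\frac tN}+\sqrt{\frac{\Tr\Sigma}N}\right)+c\sqrt{\frac{\lambda_1t}N}~.
\]
\end{proposition}

The design of our estimator comes from \cite{LM24}: each marginal mean and variance is estimated by trimming, and the resulting slabs are intersected. However, slabs that are wide enough to contain $\mu$ cost a constant factor. Ours are much thinner and typically miss $\mu$. They still have a common point, because the trimmed means, averaged over several trimming levels, are almost a linear function $\inr{z,u}$ of the direction. The vector $z$ is a weighted mean of a subsample, and our main tool, Theorem \ref{thm:deletion}, shows that the subsample can be chosen so that $z$ has Gaussian deviations.

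The rest of the article is arranged as follows. Section \ref{sec:trim} compares trimmed sums with ordinary sums, Section \ref{sec:deletion} produces the subsample, and Section \ref{sec:variance} treats the variances. Section \ref{sec:mean} defines the estimator and proves Theorem \ref{thm:main}. The other proofs are in the Appendix.

\medskip\noindent{\bf Remark.} ({\sc contamination.})
Theorem \ref{thm:robust} allows an adversary to replace $m$ observations. Under \eqref{eq:equiv}, and with suitable tuning, the additional error in direction $u$ is at most $C(\eps)\kappa\,\sigma(u)((t+m)/N)^{1-1/q}$. This is a directional form of the contamination rates known for the Euclidean norm \cite{LM21,ORT26}.

\medskip\noindent{\bf Remark.} ({\sc computation.})
We do not know how to compute the estimator of Theorem \ref{thm:main} efficiently. Lugosi and Mendelson \cite{LM24} asked whether \eqref{eq:LM} can be attained efficiently. The answer is positive down to $\delta=e^{-c\sqrt N}$. We count operations on real numbers at unit cost.

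\begin{theorem}\label{thm:poly}
Assume \eqref{eq:equiv} and that $\Sigma$ is invertible. There are $c,C>0$, depending only on $\kappa$ and $q$, such that for $1\le t\le c\sqrt N$ an estimator computable in time polynomial in $N$ and $d$ satisfies, with probability at least $1-e^{-t}$,
\[
\forall u\in S^{d-1}:\quad\inr{\wh\mu_N-\mu,u}\le C\left(\sigma(u)\sqrt{t/N}+\sqrt{T(t)/N}\right)~.
\]
\end{theorem}

For $t$ proportional to $N$, Appendix \ref{sec:hard} shows that an efficient estimator would solve a problem that is believed to be hard. We leave the intermediate range open.

\section{Trimmed means and sparse sums}\label{sec:trim}

In this section we show that a trimmed sum is close to the sum over any large set of indices whose small subsets contribute little. We then bound the contribution of small subsets. This property is a form of the resilience of Steinhardt, Charikar and Valiant \cite{SCV18}.

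\begin{lemma}\label{lem:trim}
Let $x,x'\in\R^N$ differ in at most $m$ coordinates, and let $I\subset[N]$ satisfy $N-|I|+m\le k<N/2$. Suppose that $\sum_{i\in I'}|x_i|\le M$ for every $I'\subset I$ with $|I'|\le3k$. Then the sum of the $x_i'$, with the $k$ largest and $k$ smallest discarded, differs from $\sum_{i\in I}x_i$ by at most $2M$.
\end{lemma}

\begin{proof}
Call $i$ good if $i\in I$ and $x_i'=x_i$, and bad otherwise. At most $k$ indices are bad. If $l$ retained indices are bad, then at least $l$ of the $k$ largest entries are good, and each of these is at least as large as every retained entry. So the retained bad entries sum to at most $M$ and, symmetrically, to at least $-M$. The retained good indices are all of $I$ except at most $2k+m\le3k$ indices, which contribute at most $M$ in absolute value.
\end{proof}

We record two properties of $\sigma_p$. If $\zeta$ is any random variable with values in $[0,1]$ and $\E\zeta\le p$, then conditioning on $X$ and the Cauchy--Schwarz inequality give
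\begin{equation}\label{eq:zeta}
\E\big[\zeta\inr{X-\mu,u}^2\big]\le\sigma_p^2(u)~,\qquad\E\big[\zeta|\inr{X-\mu,u}|\big]\le\sqrt p\,\sigma_p(u)~.
\end{equation}
Also,
\begin{equation}\label{eq:quantile}
\PROB\left\{|\inr{X-\mu,u}|>\sigma_p(u)/\sqrt p\right\}\le p~,
\end{equation}
since otherwise the multiple of the indicator of this event with expectation $p$ would violate \eqref{eq:zeta}.

For vectors $w_1,\ldots,w_n$ and an integer $s\ge1$, set
\[
O_s(w_1,\ldots,w_n)=\max_a\sum_{i\ne i'}a_ia_{i'}\inr{w_i,w_{i'}}~,
\]
where $a$ ranges over the vectors in $\{-1,0,1\}^n$ with at most $s$ nonzero entries. This quantity is nonnegative and does not increase when vectors are deleted. We bound it by splitting the indices into two sets, a device used for sparse sums by Bourgain \cite{Bou99} and by Adamczak, Litvak, Pajor and Tomczak-Jaegermann \cite{ALPT10}.

\begin{lemma}\label{lem:sparse}
Let $W_1,\ldots,W_n$ be independent copies of a centered vector $W$ with $\E\|W\|^2\le D$, and let $s\le n$. Suppose that $W$ satisfies $\sigma_{s/n}(u)\le\beta\|u\|$ for all $u$, where $\beta\sqrt s\le\theta\sqrt D$ and $\theta\le1/8$. Then
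\[
\E O_s(W_1,\ldots,W_n)\le32\theta nD~.
\]
\end{lemma}

\begin{proof}
For $J\subset[n]$, let $H_J(y)$ be the largest sum of at most $s$ of the numbers $|\inr{W_i,y}|$, $i\in J$. Let $\mathcal Y_J$ be the set of vectors $\sum_{i\notin J}a_iW_i$, with $a$ as above. For a uniformly random $J$, a pair $i\neq i'$ has $i\in J$ and $i'\notin J$ with probability $1/4$. Hence
\[
\E O_s\le4\max_J\E\max_{y\in\mathcal Y_J}H_J(y)~.
\]
Fix $J$ and condition on $(W_i)_{i\notin J}$. Put $M=\max_{y\in\mathcal Y_J}\|y\|$, $\ell=\beta M\sqrt{n/s}$, and $\psi(x)=(|x|-\ell)_+$. For $y\in\mathcal Y_J$, using \eqref{eq:zeta} and \eqref{eq:quantile} for the second inequality,
\[
H_J(y)\le s\ell+\sum_{i\in J}\psi(\inr{W_i,y})~,\qquad\E\psi(\inr{W,y})\le\beta M\sqrt{s/n}~.
\]
Let $V=\sum_{i\in J}\pm W_i$, with independent uniform signs. Since $\psi$ is $1$-Lipschitz, symmetrization and contraction \cite[Chapter 11]{BLM13} give, after removing the conditioning,
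\[
\E\max_{y\in\mathcal Y_J}H_J(y)\le2\beta\sqrt{ns}\,\E M+2\E\max_{y\in\mathcal Y_J}\inr{V,y}~.
\]
The last maximum equals $H_{J^c}(V)$. For a fixed $v$, let $\zeta$ indicate that $|\inr{W_1,v}|$ is among the $s$ largest of the $n$ values $|\inr{W_i,v}|$, with ties broken at random. Then $\E\zeta=s/n$, so
\[
\E H_{J^c}(v)\le\E H_{[n]}(v)=n\E\big[\zeta|\inr{W_1,v}|\big]\le\beta\sqrt{ns}\,\|v\|~.
\]
Now $V$ is independent of $(W_i)_{i\notin J}$ and $\E\|V\|\le\sqrt{nD}$. Also, $M^2\le\sum_i\|W_i\|^2+O_s$. Therefore the finite number $x=\E O_s/(nD)$ satisfies
\[
x\le8\theta\big(\sqrt{1+x}+1\big)\le16\theta+x/2~.\qedhere
\]
\end{proof}

\section{Gaussian deviations after a few deletions}\label{sec:deletion}

It is known that a heavy-tailed sample has sub-Gaussian behavior, up to constant factors, once about $t$ points are removed; see Diakonikolas, Kane and Pensia \cite{DKP20} and Oliveira, Rico and Thompson \cite{ORT26}. In this section we prove a version that has the Gaussian constants in every direction. The remaining points also inherit any typical property of a sample that is preserved by deletion.

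Call a nonnegative measurable function $F$ of finite sequences in $\R^d$ \emph{monotone} if deleting terms never increases its value.

\begin{tcolorbox}
\begin{theorem}\label{thm:deletion}
Let $0<\gamma\le1/20$ and $\gamma^{-3}\le t\le N$. Let $\phi:\R^d\to\R^d$ satisfy $\E\phi(X)\phi(X)^\top\preceq\Sigma$. Let $F$ be monotone, with finite expectation $\overline F$ on $6N$ independent copies of $X$. With probability at least $1-e^{-t}$ there is a set $G\subset[N]$ such that
\begin{itemize}
\item[(a)] $N-|G|\le2t/\gamma$;
\item[(b)] $F((X_i)_{i\in G})\le2\overline F/\gamma$;
\item[(c)] for all $u\in S^{d-1}$,
\[
\Big\langle\sum_{i\in G}\phi(X_i)-N\E\phi(X),u\Big\rangle\le(1+5\gamma)\sqrt N\Big(\sigma(u)\sqrt{2t}+\sqrt{T(\gamma^3t)}\Big)~.
\]
\end{itemize}
\end{theorem}
\end{tcolorbox}

\subsection{Proof of Theorem \ref{thm:deletion}}

We condition on failure and couple the conditioned sample with an independent one, coordinate by coordinate, in the spirit of Marton's method \cite{Mar96}.

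Let $P$ be the law of $X$, and let $\mathcal B$ be the set of samples for which no suitable $G$ exists. It is measurable, because (c) can be checked on a countable dense set of directions. Suppose, for a contradiction, that $P^N(\mathcal B)>e^{-t}$. Define
\[
f_i(x_i)=\frac{P^N(\mathcal B\mid x_1,\ldots,x_i)}{P^N(\mathcal B\mid x_1,\ldots,x_{i-1})}~,
\]
with $f_i=1$ if the denominator vanishes. Given $x_1,\ldots,x_{i-1}$, this is a probability density with respect to $P$. A sequence drawn from these conditional densities almost surely lies in $\mathcal B$ and satisfies
\begin{equation}\label{eq:product}
\prod_{i=1}^Nf_i(x_i)=\frac1{P^N(\mathcal B)}\le e^t~.
\end{equation}
Put
\[
g_i=\min\{f_i,1+\gamma\}~,\qquad a_i=\int(g_i-1)^2dP~,\qquad b_i=\int(f_i-g_i)\,dP~.
\]

\subsubsection*{The coupling}

Let $V_1,V_2,\ldots$ have law $P$ and let $U_1,U_2,\ldots$ be uniform on $[0,3]$, all independent. Given $x_1,\ldots,x_{i-1}$, inspect the unused pairs $(V_l,U_l)$ in order until one of two things happens.
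\begin{itemize}
\item If $U_l\le g_i(V_l)$, set $x_i=V_l$ and put $i$ in $G$.
\item If $U_l>3-b_i$, draw $x_i$ afresh from the density $(f_i-g_i)/b_i$, and leave $i$ out of $G$.
\end{itemize}
These cases are disjoint and have probabilities $(1-b_i)/3$ and $b_i/3$. Hence, given the past, $x_i$ has density $f_i$, its law restricted to $\{i\in G\}$ has density $g_i$, and $i\notin G$ with probability $b_i$.

The total number $R$ of inspections is a sum of $N$ independent geometric variables with parameter $1/3$. By Chebyshev's inequality, $\PROB\{R>6N\}\le1/N$. When $R\le6N$, the sequence $(x_i)_{i\in G}$ is a subsequence of $V_1,\ldots,V_{6N}$.

\subsubsection*{Six random variables}

The vector
\[
S=\sum_{i=1}^N\left(\IND_{\{i\in G\}}\phi(x_i)-\int g_i\phi\,dP\right)
\]
is a sum of martingale differences, so $\E SS^\top\preceq(1+\gamma)N\Sigma$. Let $S_l$ be its coordinates in an eigenbasis of $\Sigma$, and put $j=\lfloor\gamma^3t\rfloor$.

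The function $\chi(y)=\gamma+(1-\gamma)y-y^{1-\gamma}$ is convex, with $\chi(1)=\chi'(1)=0$. On $(0,1+\gamma]$ we have $\chi''\ge\gamma c_\gamma$, where $c_\gamma=(1-\gamma)/(1+\gamma)^2$. Using the tangent line at $1+\gamma$ for larger arguments, we get
\begin{equation}\label{eq:chi}
\int\chi(f_i)\,dP\ge\frac{\gamma c_\gamma}2(a_i+2\gamma b_i)~.
\end{equation}
Given the past, $f_i(x_i)^{-\gamma}$ has expectation $1-\int\chi(f_i)\,dP$, and $2^{\IND_{\{i\notin G\}}}$ has expectation $1+b_i$. Thus, with the convention $0/0=0$, each of the following nonnegative variables has expectation at most one:
\begin{align*}
\xi_0&=\frac{\sum_{l>j}S_l^2}{(1+\gamma)NT(j)}~,&
\xi_1&=\frac{\sum_{l\le\min\{j,d\}}S_l^2/\lambda_l}{(1+\gamma)Nj}~,\\
\xi_2&=\prod_{i=1}^Nf_i(x_i)^{-\gamma}e^{\int\chi(f_i)dP}~,&
\xi_3&=2^{N-|G|}e^{-\sum_ib_i}~,\\
\xi_4&=N\IND_{\{R>6N\}}~,&
\xi_5&=F(V_1,\ldots,V_{6N})/\overline F~.
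\end{align*}
With positive probability, therefore, $\xi_0+\gamma(\xi_1+\cdots+\xi_5)\le1+5\gamma$. On this event $\xi_0\le1+5\gamma$ and $\xi_1,\ldots,\xi_5\le2/\gamma$. We show that $G$ then satisfies (a)--(c).

\subsubsection*{The three properties}

Note that $\log(2/\gamma)\le1/\gamma\le\gamma^2t$. The bound on $\xi_2$, together with \eqref{eq:product} and \eqref{eq:chi}, gives
\begin{equation}\label{eq:budget}
\sum_i(a_i+2\gamma b_i)\le\frac{2(1+\gamma)t}{c_\gamma}\le2(1+3\gamma)^2t~.
\end{equation}
The bound on $\xi_3$ now yields $(N-|G|)\log2\le((1+3\gamma)^2t+1)/\gamma$, which implies (a). Since $2/\gamma<N$, the bound on $\xi_4$ forces $R\le6N$. Then (b) follows from monotonicity and the bound on $\xi_5$.

The vector in (c) equals $S+\sum_i\int(g_i-1)\phi\,dP$. By the Cauchy--Schwarz inequality and \eqref{eq:budget},
\[
\sum_i\int(g_i-1)\inr{\phi,u}dP\le\sigma(u)\sum_i\sqrt{a_i}\le(1+3\gamma)\sigma(u)\sqrt{2Nt}~.
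\]
Treating the first $j$ coordinates and the others separately,
\begin{align*}
\inr{S,u}&\le\sigma(u)\sqrt{(1+\gamma)Nj\xi_1}+\sqrt{(1+\gamma)NT(j)\xi_0}\\
&\le2\gamma\,\sigma(u)\sqrt{2Nt}+(1+3\gamma)\sqrt{NT(j)}~.
\end{align*}
This proves (c). Hence $(x_1,\ldots,x_N)\notin\mathcal B$ with positive probability, a contradiction. \qed

\section{Estimating the directional variances}\label{sec:variance}

To set the widths of the slabs we need the variances only up to a constant factor and an additive error. As in \cite{LM24}, we use trimmed squares of differences. The proof below needs no higher moments.

Let $Y_1,\ldots,Y_n$ be independent copies of $Y=(X_1-X_2)/\sqrt2$, and let $1\le k<n$. Let $Y_1',\ldots,Y_n'$ be obtained by changing at most $k/2$ of them arbitrarily. Define
\begin{equation}\label{eq:sigmahat}
\wh\sigma^2(u)=\frac1n\min_{|I|=n-k}\sum_{i\in I}\inr{Y_i',u}^2~.
\end{equation}
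For a positive definite matrix $A$, write $\|u\|_A^2=\inr{Au,u}$.

\begin{proposition}\label{prop:variance}
There are absolute constants $0<c_0\le1\le C_0$ such that the following holds. Suppose that $A=\Sigma+r^2I$ is invertible, $\Tr(\Sigma A^{-1})\le k$, and $\sigma_{C_0k/n}(u)\le\|u\|_A/4$ for all $u$. Then, with probability at least $1-2e^{-c_0k}$, for all $u\in\R^d$,
\[
\tfrac12\|u\|_A^2-r^2\|u\|^2\le\wh\sigma^2(u)\le C_0\|u\|_A^2~.
\]
\end{proposition}

\begin{proof}
By homogeneity, we consider only $\|u\|_A=1$. For $b>0$, put
\[
h_u(y)=\min\Big\{\inr{y,u}^2,\frac{bn}k\Big\}~,\qquad\Delta_b=\sup_{\|u\|_A=1}\Big|\frac1n\sum_{i=1}^nh_u(Y_i)-\E h_u(Y)\Big|~.
\]
The function $x\mapsto\min\{x^2,bn/k\}$ is $2\sqrt{bn/k}$-Lipschitz, and $\E\|A^{-1/2}Y\|^2\le k$. So symmetrization and contraction give $\E\Delta_b\le8\sqrt b$.

For functions with values in $[0,U]$ and second moments at most $v$, Talagrand's inequality \cite[Chapter 12]{BLM13} bounds such a supremum by $C(\E\Delta_b+\sqrt{vx/n}+Ux/n)$, with probability at least $1-e^{-x}$. Here $U=v=bn/k$. If $x=c_0k$ with $c_0\le\min\{1,1/b\}$, the bound is at most $C'\sqrt b$, for an absolute constant $C'$. Choose $b_1\ge1\ge b_2>0$ with
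\[
1+C'\sqrt{b_1}\le b_1/2~,\qquad C'\sqrt{b_2}+2b_2\le1/4~.
\]
Set $c_0=1/b_1$ and $C_0=\max\{b_1,1/b_2\}$, and work on the event that $\Delta_b\le C'\sqrt b$ for both values of $b$.

For $b=b_1$, we have $n^{-1}\sum_ih_u(Y_i)\le b_1/2$. So at most $k/2$ indices satisfy $\inr{Y_i,u}^2>b_1n/k$. Discarding these and the changed indices shows that $\wh\sigma^2(u)\le b_1/2$.

For $b=b_2$, at most $3k/2$ indices are discarded or changed, and each has $h_u\le b_2n/k$. Hence $\wh\sigma^2(u)\ge\E h_u(Y)-1/4$. The event $\{\inr{Y,u}^2>b_2n/k\}$ has probability at most $C_0k/n$. Since $\inr{Y,u}^2\le\inr{X_1-\mu,u}^2+\inr{X_2-\mu,u}^2$, \eqref{eq:zeta} gives $\E h_u(Y)\ge\sigma^2(u)-1/8$. Finally, $\sigma^2(u)=1-r^2\|u\|^2$.
\end{proof}

\section{The mean estimator and its performance}\label{sec:mean}

We now define the estimator, allowing for contamination. It observes $X_1',\ldots,X_N'$, which may depend arbitrarily on $X_1,\ldots,X_N$ but differ from them in at most $m$ places. Its parameters are $\eps$, $t$, $m$, and a number $\alpha\in(0,1]$.

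Let $\gamma=c_1\eps$, where $c_1\le\min\{1/20,c_0\}$ is a sufficiently small absolute constant. Set
\begin{gather*}
L=\lceil\gamma^{-3}\rceil~,\qquad k_l=L^l\lceil6(t+m)/\gamma\rceil\quad(0\le l\le L)~,\\
D=2(t+\alpha^2m)~,\qquad\tau=120\gamma\sqrt{D/N}~.
\end{gather*}
Let $\wh\nu_l(u)$ be the average of the numbers $\inr{X_i',u}$ that remain after the $k_l$ largest and $k_l$ smallest are discarded, and put
\[
\wh\nu(u)=\frac1L\sum_{l=0}^{L-1}\wh\nu_l(u)~.
\]
Define $\wh\sigma$ by \eqref{eq:sigmahat}, with $n=\lfloor N/2\rfloor$, $k=k_0$ and $Y_i'=(X_{2i-1}'-X_{2i}')/\sqrt2$. The estimator $\wh\mu_N$ is the minimizer of least norm of
\[
\Psi(v)=\max_{u\in S^{d-1}}\Big(|\inr{v,u}-\wh\nu(u)|-2\tau\wh\sigma(u)\Big)~.
\]
This function is convex and coercive in $v$, and jointly continuous in $v$ and the data. So $\wh\mu_N$ is well defined and measurable.

Theorem \ref{thm:main} is the case $m=0$, $\alpha=1$ of the following result.

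\begin{theorem}\label{thm:robust}
For every $\eps\in(0,1)$ there is $K=K(\eps)$ such that, if $t\ge K$ and $p=K(t+m)/N\le1$, then with probability at least $1-e^{-t}$, for all $u\in S^{d-1}$,
\begin{align*}
\inr{\wh\mu_N-\mu,u}\le{}&(1+\eps)\left(\sigma(u)\sqrt{\frac{2t}N}+\sqrt{\frac{T(t/K)}N}\right)\\
&+\alpha\,\sigma(u)\sqrt{\frac mN}+K\,\omega(p,\alpha/K)\sqrt{\frac{t+m}N}~.
\end{align*}
\end{theorem}

Under \eqref{eq:equiv}, one may take $\alpha=K\kappa p^{1/2-1/q}$ whenever this is at most one. The last term then vanishes by \eqref{eq:holder}, which gives the contamination rate stated in the introduction.

\subsection{Proof of Theorem \ref{thm:robust}}

The argument applies to every minimizer of $\Psi$, so we may translate and assume that $\mu=0$. In this proof $C$ denotes absolute constants. Put
\[
\theta=\gamma^3~,\qquad s=3k_L~,\qquad\beta=\theta\sqrt{D/s}~,\qquad\omega=\omega(p,\alpha/K)~.
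\]
Since $D\le k_0\le s$, we have $\beta\le\theta\le1/8$. Also, $s\le21L^L(t+m)/\gamma$ and $D\ge\alpha^2(t+m)$. Hence, if $K$ is large enough in terms of $\eps$,
\[
K\ge\gamma^{-3}~,\qquad2k_L\le\gamma N~,\qquad\max\{s/N,\,C_0k_0/n\}\le p~,\qquad\alpha/K\le\beta/2~.
\]

\subsubsection*{Choice of a norm}

Fix any
\[
r>r_0=\sqrt{2T(t)/D}+2\omega/\beta~,
\]
and let $A=\Sigma+r^2I$, $W=A^{-1/2}X$ and $W_i=A^{-1/2}X_i$. These are used only in the analysis. We have
\begin{align}
\E\|W\|^2&=\Tr(\Sigma A^{-1})\le t+T(t)/r^2\le D~,\label{eq:trace}\\
\sigma_p(u)&\le\frac\alpha K\sigma(u)+\omega\|u\|\le\frac\beta2\big(\sigma(u)+r\|u\|\big)\le\beta\|u\|_A~.\label{eq:beta}
\end{align}
Thus Proposition \ref{prop:variance} applies. With probability at least $1-2e^{-6t}$, for all $u\in S^{d-1}$,
\begin{equation}\label{eq:widths}
\|u\|_A\le2(\wh\sigma(u)+r)\qquad\text{and}\qquad\wh\sigma(u)\le C\|u\|_A~.
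\end{equation}

\subsubsection*{A vector with Gaussian deviations}

Put $Q=400ND/\gamma$ and $\rho_l=2Q/k_l$. Writing $w=A^{-1/2}x$ and $w_i=A^{-1/2}x_i$, define
\begin{align*}
\phi(x)&=\frac1L\sum_{l=0}^{L-1}\frac{(1-\gamma)N}{N-2k_l}\,x\,\IND_{\{\|w\|^2\le\rho_l\}}~,\\
F((x_i)_i)&=\sum_i\|w_i\|^2+\theta^{-1}O_s((w_i)_i)~.
\end{align*}
Since $\phi(x)$ is $x$ times a number in $[0,1]$, we have $\E\phi(X)\phi(X)^\top\preceq\Sigma$. The function $F$ is monotone. By Lemma \ref{lem:sparse}, \eqref{eq:trace} and \eqref{eq:beta}, $\overline F\le33\cdot6ND$, so $2\overline F/\gamma\le Q$.

Apply Theorem \ref{thm:deletion} with $t+1$ in place of $t$. With probability at least $1-e^{-t-1}-2e^{-6t}\ge1-e^{-t}$, it provides a set $G$ and \eqref{eq:widths} holds as well. We work on this event. Put $G_l=\{i\in G:\|W_i\|^2\le\rho_l\}$ and
\[
z=\frac1L\sum_{l=0}^{L-1}\frac1{N-2k_l}\sum_{i\in G_l}X_i=\frac1{(1-\gamma)N}\sum_{i\in G}\phi(X_i)~.
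\]
By Markov's inequality, $\PROB\{\|W\|^2>\rho_l\}\le D/\rho_l\le s/N$. As $X$ is centered, \eqref{eq:zeta} and \eqref{eq:beta} give
\[
|\inr{\E\phi(X),u}|\le\beta\sqrt{s/N}\,\|u\|_A=\theta\sqrt{D/N}\,\|u\|_A\le(1-\gamma)\tau\|u\|_A~.
\]
Part (c) of Theorem \ref{thm:deletion} therefore implies, for all $u\in S^{d-1}$,
\begin{equation}\label{eq:z}
\inr{z,u}\le(1+C\gamma)\left(\sigma(u)\sqrt{\frac{2t}N}+\sqrt{\frac{T(\gamma^3t)}N}\right)+\tau\|u\|_A~.
\end{equation}

\subsubsection*{The averaged trimmed mean is almost linear}

By part (b), $\sum_{i\in G}\|W_i\|^2\le Q$ and $O_s((W_i)_{i\in G})\le\theta Q$. The first bound gives $|G\setminus G_l|\le Q/\rho_l=k_l/2$. Together with part (a), this shows that
\[
N-|G_l|+m\le2(t+1)/\gamma+m+k_l/2\le k_l~.
\]
The sets $G_l$ decrease with $l$. So the numbers $Q_l=\sum_{i\in G_l\setminus G_{l+1}}\|W_i\|^2$, $0\le l<L$, sum to at most $Q$. If $I'\subset G_l$ and $|I'|\le3k_l$, then for every choice of signs,
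\[
\Big\|\sum_{i\in I'}\pm W_i\Big\|^2\le3k_l\rho_{l+1}+Q_l+\theta Q=\frac{6Q}L+Q_l+\theta Q=:M_l^2~.
\]
Consequently $\sum_{i\in I'}|\inr{X_i,u}|\le M_l\|u\|_A$ for all $u$. A single $Q_l$ may be as large as $Q$, which is why we average over the trimming levels. By concavity,
\[
\frac1L\sum_{l=0}^{L-1}M_l\le\sqrt{7Q/L+\theta Q}\le\sqrt{8\gamma^3Q}\le57\gamma\sqrt{ND}~.
\]
Apply Lemma \ref{lem:trim} with $I=G_l$ and $k=k_l$, and average over $l$. This gives, for all $u$,
\begin{equation}\label{eq:linear}
|\wh\nu(u)-\inr{z,u}|\le\frac{114\gamma\sqrt{ND}}{(1-\gamma)N}\|u\|_A\le\tau\|u\|_A~.
\end{equation}

\subsubsection*{Conclusion}

By \eqref{eq:widths} and \eqref{eq:linear}, $\Psi(\wh\mu_N)\le\Psi(z)\le2\tau r$. Hence, for all $u\in S^{d-1}$,
\[
|\inr{\wh\mu_N-z,u}|\le2\tau r+2\tau\wh\sigma(u)+\tau\|u\|_A\le C\tau(\sigma(u)+r)~.
\]
Combined with \eqref{eq:z}, this yields
\[
\inr{\wh\mu_N,u}\le(1+C\gamma)\left(\sigma(u)\sqrt{\frac{2t}N}+\sqrt{\frac{T(\gamma^3t)}N}\right)+C\tau(\sigma(u)+r)~.
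\]
The estimator does not depend on $r$. Letting $r$ decrease to $r_0$, the same inequality holds for $r=r_0$ with probability at least $1-e^{-t}$. Finally,
\[
\tau\le C\gamma\left(\sqrt{\frac tN}+\alpha\sqrt{\frac mN}\right)~,\qquad\tau r_0\le C\gamma\left(\sqrt{\frac{T(t)}N}+\frac\omega\theta\sqrt{\frac sN}\right)~,
\]
and $T(t)\le T(\gamma^3t)\le T(t/K)$. The theorem follows by taking $c_1$ small and then $K$ large. \qed

\medskip
The proof gives $\log K(\eps)=O(\eps^{-3}\log(2/\eps))$. We make no claim that this dependence is optimal.

\appendix
\section{Appendix: additional proofs}

\subsection{Proof of Proposition \ref{prop:lower}}

Choose $a\in(0,1/2)$ so small that $\Lambda=4\log(1/a)$ satisfies $a+B\sqrt{a\Lambda}\le1/4$. Fix an integer $d>4(B\sqrt\Lambda+1)^2$ and put $\pi=t/(\Lambda N)$. For small $c$ we have $d\pi\le1/2$.

Let $P_0$ put mass $\pi$ on each standard basis vector $e_i$ and the rest at the origin. For $i\in[d]$, obtain $P_i$ from $P_0$ by moving mass $(1-a)\pi$ from $e_i$ to the origin. All these laws have $\Sigma\preceq\pi I$. So, for small $c$,
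\[
B\sqrt{\Tr\Sigma/N}+c\sqrt{\lambda_1t/N}\le\big(B\sqrt{d/t}+c\big)\pi\sqrt\Lambda\le\pi/4~.
\]
Suppose that, for some estimator, the event in the proposition has probability at most $e^{-t}$ under each of these laws. Under $P_i$ we have $\inr{\mu,e_i}=a\pi$ and $\sigma^2(e_i)\le a\pi$. Thus, with $P_i^N$-probability at least $1-e^{-t}$,
\[
\inr{\wh\mu_N,e_i}\le a\pi+B\pi\sqrt{a\Lambda}+\pi/4\le\pi/2~.
\]
On samples in which $e_i$ occurs at most $2N\pi$ times, $dP_0^N/dP_i^N\le a^{-2N\pi}=e^{t/2}$. By Chebyshev's inequality, the other samples have $P_0^N$-probability at most $\Lambda/t$. Therefore
\[
P_0^N\{\inr{\wh\mu_N,e_i}>\pi/2\}\le e^{-t/2}+\Lambda/t~.
\]
For small $c$, we have $e^{-t}+d(e^{-t/2}+\Lambda/t)<1$. So, with positive probability under $P_0$, every coordinate of $\wh\mu_N$ is at most $\pi/2$ and the estimator satisfies its bound. Every coordinate of the mean of $P_0$ equals $\pi$, and hence
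\[
\pi\sqrt d/2\le\|\wh\mu_N-\mu\|\le B\pi\sqrt\Lambda+\pi/4~.
\]
This contradicts the choice of $d$. \qed

\subsection{Proof of Theorem \ref{thm:poly}}

We approximate a matrix $\Sigma+r^2I$ within a constant factor and use it to reduce the problem to the Euclidean one. The approximation is a regularized fixed-point iteration for an $M$-estimator of scatter, see Maronna \cite{Mar76}. Ostrovskii and Rudi \cite{OR19} use a closely related iterated truncation under a fourth-moment assumption. We rely on two known results.
\begin{itemize}
\item Hopkins \cite[Theorem 1.2]{Hop20}: for $t$ at most a small absolute multiple of $N$, a polynomial-time estimator satisfies \eqref{eq:euclid} with probability at least $1-e^{-t}$, for every distribution with finite covariance.
\item Tropp \cite[Theorem 7.2.1]{Tro15}: let $Z_i$ be independent positive semidefinite matrices with $\|Z_i\|\le b\le1$, and let $\sum_i\E Z_i\preceq M$ with $\|M\|=1$. Then $\PROB\{\|\sum_iZ_i\|\ge2\}\le2\Tr(M)(e/4)^{1/b}$.
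\end{itemize}
In this proof constants may depend on $\kappa$ and $q$. Put $j=\lceil t\rceil+3$. By \eqref{eq:holder}, there is a constant $p_0\in(0,1)$ with $\sigma_{p_0}\le\sigma/4$. So Proposition \ref{prop:variance} applies whenever $\Tr(\Sigma A^{-1})\le k\le p_0n/C_0$. Split the sample into four parts of size $\lfloor N/4\rfloor$, and turn the first three into independent copies of $Y$. We use seven events, each of conditional failure probability at most $e^{-j}$. Note that $7e^{-j}\le e^{-t}$.

\subsubsection*{Choosing $r$}

Let $k'=\lceil2j/c_0\rceil$ and $\ell=\lceil C_0k'/p_0\rceil$. Let $\Pi$ be the projection onto the orthogonal complement of $\ell$ copies of $Y$ from the first part. Apply Proposition \ref{prop:variance} to these copies, with trimming level $k'$ and the matrix $A_0=\Sigma+(T(j)/j)I$, for which $\Tr(\Sigma A_0^{-1})\le2j$. On the range of $\Pi$ we have $\wh\sigma=0$, and so $\sigma^2(u)\le\|u\|^2T(j)/j$.

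The $i$th eigenvalue of $\Pi\Sigma\Pi$ is then at most $\min\{\lambda_i,T(j)/j\}$. Since also the kernel of $\Pi$ has dimension at most $\ell$, the number $v=\Tr(\Pi\Sigma\Pi)$ satisfies
\[
T(\ell)\le v\le2T(j)~.
\]
Given $\Pi$, the variable $\|\Pi Y\|^2$ has mean $v$ and, by the triangle inequality, $L_{q/2}$ norm at most $2\kappa^2v$. Recall that $\E|\sum_i\xi_i|^a\le2\sum_i\E|\xi_i|^a$ for independent centered variables and $1\le a\le2$ \cite{vBE65}. Taking $a=\min\{q/2,2\}$, we see that an average of a constant number of copies of $\|\Pi Y\|^2$ lies in $[v/2,2v]$ with probability at least $3/4$. By Hoeffding's inequality, the median $\wh v$ of $8j+1$ such averages from the second part lies there with probability at least $1-e^{-j}$.

Set $r^2=\wh v/j$ and $A=\Sigma+r^2I$. Then
\begin{equation}\label{eq:r}
jr^2\le4T(j)~,\qquad\Tr(\Sigma A^{-1})\le\ell+2j=:D\le Cj~.
\end{equation}
The second bound also holds if $r=0$, since then $T(\ell)=0$ and $d\le\ell$.

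\subsubsection*{Approximating $A$}

Let $Y_1,\ldots,Y_n$ come from the third part, where $n=\lfloor N/8\rfloor$. Put $k=\lfloor p_0n/C_0\rfloor$ and $R=4nD/k\le Cj$. If $c$ is small, then $k\ge\max\{D,6j/c_0\}$. For a positive definite $B$, let
\[
\Phi(B)=r^2I+\frac1n\sum_{i=1}^n\min\left\{1,\frac R{\inr{B^{-1}Y_i,Y_i}}\right\}Y_iY_i^\top~.
\]
This map preserves the semidefinite order, and $\Phi(xB)\preceq x\Phi(B)$ for $x\ge1$.

For $B=A/2$, Markov's inequality shows that each weight is less than one with probability at most $2D/R=k/(2n)$. By Chernoff's bound, at most $k$ weights are less than one, except with probability $e^{-k/6}$. On the event of Proposition \ref{prop:variance}, it follows that
\[
\inr{\Phi(A/2)u,u}\ge r^2\|u\|^2+\wh\sigma^2(u)\ge\|u\|_A^2/2~.
\]
That is, $\Phi(A/2)\succeq A/2$.

For $B=6A$, multiply the $n$ random summands of $\Phi(B)$ by $A^{-1/2}$ on both sides. Each then has norm at most $6R/n$, and their expectations sum to at most $A^{-1/2}\Sigma A^{-1/2}$. Raising the top eigenvalue of this matrix to one gives an $M$ with $\Tr M\le D+1$. By Tropp's inequality, $\Phi(6A)\preceq3A$ except with probability
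\[
2(D+1)(e/4)^{n/(6R)}\le e^{-j}~.
\]
This is the step that needs $t\le c\sqrt N$.

Start from $B_0=r^2I+n^{-1}\sum_iY_iY_i^\top$. Then $B_0\succeq\Phi(A/2)\succeq A/2$. By Markov's inequality for the trace, $B_0\preceq(1+De^j)A$ except with probability $e^{-j}$. If $A/2\preceq B\preceq xA$ with $x\ge6$, then
\[
A/2\preceq\Phi(B)\preceq(x/6)\Phi(6A)\preceq(x/2)A~.
\]
So $\lceil\log_2(1+De^j)\rceil=O(j)$ iterations of $\Phi$ produce a matrix $B$ with $A/2\preceq B\preceq6A$. (If an iterate is singular, the algorithm returns zero.)

\subsubsection*{Estimating the mean}

Compute a Cholesky factorization $B=UU^\top$. The covariance of $U^{-1}X$ has norm at most $2$ and trace at most $2D$. Apply the estimator of Hopkins, with confidence parameter $e^{-j}$, to the vectors $U^{-1}X_i$ from the fourth part. Let $\wh\mu_N$ be $U$ times its output. Then $\|U^{-1}(\wh\mu_N-\mu)\|\le C\sqrt{j/N}$, and for all $u\in S^{d-1}$,
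\[
\inr{\wh\mu_N-\mu,u}\le C\sqrt{j/N}\,\|u\|_B\le C\sqrt{6j/N}\,(\sigma(u)+r)~.
\]
The theorem follows from \eqref{eq:r} and $t\le j\le5t$. \qed

\section{The connection with non-Gaussian component analysis}\label{sec:hard}

Here we explain why Theorem \ref{thm:poly} is unlikely to extend to $t=c'N$. For $\rho\in(0,1/4)$ and $v\in S^{d-1}$, put $b=\sqrt{(1+\rho)/\rho}$ and let $Q_v$ be the law of
\[
\big(b(\zeta-\rho)+\rho g\big)v+g_\perp~.
\]
Here $\zeta$ is Bernoulli with mean $\rho$, $g$ is standard normal, $g_\perp$ is standard normal on $v^\perp$, and all three are independent. This law has mean zero and identity covariance.

Finding $v$ is an instance of non-Gaussian component analysis with two matching moments. Known efficient methods for such problems need about $d^{3/2}$ samples, and lower bounds in restricted models of computation support the belief that linearly many do not suffice \cite{DKS17,DKPP24}. Diakonikolas, Hopkins, Pensia and Tiegel \cite{DHPT25} use such instances for Mahalanobis estimation from contaminated data. The reduction below needs no contamination. It is unconditional, but the hardness of finding $v$ is only a conjecture.

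\begin{proposition}
Suppose that an estimator satisfies \eqref{eq:LM} with $t=c'N$, for all $N$ and $d$ and all laws obeying \eqref{eq:equiv} with $q=\kappa=4$. Then there are $\rho,a,C'>0$, depending only on $c,c',C$, such that for every $d$ and $v$, given $N=\lceil C'd\rceil$ samples from $Q_v$, its output satisfies $|\inr{\wh\mu_N,v}|>a\|\wh\mu_N\|$ with probability at least $0.9$.
\end{proposition}

\begin{proof}
Obtain $P_v$ from $Q_v$ by changing the mean of $\zeta$ to $\rho^6$. Under $P_v$, the centered marginal in direction $v$ has $L_2$ norm at least $\rho$ and $L_4$ norm at most $b\rho^{3/2}+3^{1/4}\rho\le3\rho$. Hence \eqref{eq:equiv} holds with $q=\kappa=4$, and $\lambda_1\le1$. The mean of $P_v$ is a multiple of $v$, of length between $\sqrt\rho/2$ and $1$.

For large $C'$ we have $T(ct)=0$. If $\rho$ is small, \eqref{eq:LM} shows that, outside an event $E$ with $P_v^N(E)\le e^{-c'N}$,
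\[
\|\wh\mu_N\|\le1+C\sqrt{c'}~,\qquad|\inr{\wh\mu_N,v}|\ge\sqrt\rho/2-3C\sqrt{c'}\rho\ge\sqrt\rho/4~.
\]
By the data-processing inequality, $\mathrm{KL}(Q_v\|P_v)\le5\rho\log(1/\rho)$. Applying it again, to the indicator of $E$, gives
\[
Q_v^N(E)\le\frac{5N\rho\log(1/\rho)+\log2}{c'N}~.
\]
This is at most $0.1$ for small $\rho$ and large $C'$.
\end{proof}

\end{document}
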